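\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Lo}{\mathcal L}
\newcommand{\Wo}{\mathbf W}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{Wolff potential estimates and De Giorgi's theorem fail for $p$-Laplace systems with a measurable coefficient, for every $p>2$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We consider the system $-\dv(a(x)|Du|^{p-2}Du)=\mu$, where the scalar coefficient $a$ is measurable and lies between two positive constants. For every $p>2$ and every large dimension, we construct a bounded discontinuous solution with $\mu=0$. We also construct a solution whose mean modulus blows up at a point where the Wolff potential of $|\mu|$ is finite. Thus $p=2$ is the only exponent $p\ge2$ for which De Giorgi's theorem, or the Kilpeläinen--Malý estimate, extends to such systems in all dimensions.

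\medskip
\noindent\textbf{\textit{Keywords.}} Wolff potential $\cdot$ $p$-Laplace system $\cdot$ Measurable coefficients $\cdot$ Generalized Orlicz growth $\cdot$ Discontinuous solutions

\medskip
\noindent\textbf{\textit{Mathematics Subject Classification.}} 31C45 $\cdot$ 35J47 $\cdot$ 35J92 $\cdot$ 35B65

\section{Introduction}

Let $u:\Omega\subset\R^n\to\R^N$ be a weak solution of
\begin{equation}\label{sys}
-\dv\big(a(x)|Du|^{p-2}Du\big)=\mu,\qquad \Lambda^{-1}\le a\le\Lambda,
\end{equation}
where $a$ is a measurable scalar function and $\mu$ is a measure. When $N=1$, the De Giorgi--Nash--Moser theory gives Hölder continuity for $\mu=0$, and Kilpeläinen and Malý \cite{KM} estimated nonnegative supersolutions from both sides by the Wolff potential
\[
\Wo^{\mu}_{1,p}(x,R)=\int_0^R\Big(\frac{|\mu|(B(x,s))}{s^{n-p}}\Big)^{\frac1{p-1}}\frac{ds}{s}.
\]
Their estimate was extended to Orlicz growth in \cite{Ma,CGZ}, and to generalized Orlicz growth $G(x,t)$ by Benyaiche and Khlifi \cite{BK}, who also deduced a criterion for Hölder continuity. See \cite{Ba} for recent results on double phase equations. These scalar estimates allow a bounded measurable coefficient.

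When $N\ge2$ and $a$ is constant, regularity goes back to Uhlenbeck \cite{Uh}. Kuusi and Mingione \cite{KuM} proved that $x$ is a Lebesgue point of $u$ whenever its Wolff potential is finite, and that
\begin{equation}\label{wolff}
|u(x)|\le C\Big(\Wo^{\mu}_{1,p}(x,R)+R^{-n}\int_{B(x,R)}|u|\Big).
\end{equation}
Chlebicka, Youn and Zatorska-Goldstein \cite{CYZ} extended this to superquadratic Orlicz growth and continuous $a$.

This leaves the question whether the continuity of $a$ is needed. De Giorgi's counterexample \cite{DG}, invoked at this point in \cite{CYZ}, is not of the form \eqref{sys}. In fact \eqref{sys} decouples for $p=2$, and then measurability is enough. For every $p$, solutions with $\mu=0$ satisfy the maximum principle and are locally bounded \cite{Me}. We know of no published answer for $2<p<n$.

Our main results are the following.

\begin{Th}\label{A}
Let $p>2$ and $n\ge 250p^2/(p-2)$. There are $\Lambda>1$, a measurable $a:\R^n\to[\Lambda^{-1},\Lambda]$ and a bounded $u\in W^{1,p}_{loc}(\R^n;\R^2)$ solving \eqref{sys} with $\mu=0$, such that $u^1\ge\frac14$ on one open cone with vertex $0$ and $u^1\le-\frac14$ on another. In particular $u$ is discontinuous at $0$, and Liouville's theorem fails.
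\end{Th}

\begin{Th}\label{B}
For the same $p$ and $n$, there are a ball $B$ centred at $0$, a coefficient $a$ as above, a finite measure $\mu$ and a solution $u\in W^{1,p}(B;\R^2)$ of \eqref{sys} such that
\[
|\mu|(B(0,r))\le Cr^{n-p}|\log r|^{-2(p-1)}\quad\text{for small }r,
\]
while $u^1(x)\ge c\log\log(1/|x|)$ near $0$ in an open cone with vertex $0$. In particular $\Wo^\mu_{1,p}(0,R)<\infty$, but the means of $|u|$ over $B(0,r)$ tend to infinity.
\end{Th}

The function $G(x,t)=a(x)t^p$ satisfies the conditions $(SC)$, $(A_0)$, $(A_1)$ and $(A_{1,s})$ of \cite{BK}. Hence the upper estimate and the continuity result of that paper have no vectorial counterpart under its hypotheses. We have not optimized the bound on $n$, and we make no claim in smaller dimensions.

We look for $u$ in the form $e^{ih}/\phi$. If
\[
\dv(A\nabla h)=0,\qquad -\dv(A\nabla\phi)=(A\nabla h\cdot\nabla h)\,\phi,
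\]
then $\dv(\phi^2A\nabla u)=0$. This system is of $p$-Laplace type provided $A\approx|\nabla h|^{p-2}$, $\phi\approx1$ and $|\nabla\phi|\lesssim|\nabla h|$. As in Whitney's example \cite{Wh}, $\nabla h$ will vanish to high order on the cone over a snowflake curve, along which $h$ is not constant. The difficulty is to make $\phi$ attain its minimum on that cone, against the strong minimum principle. We do this with thin conducting \emph{cables} which carry the flux of $\phi$ to infinity. Each cable is insulated by a wall on which $\nabla h$ almost vanishes. Its interior conducts because currents entering through small holes keep $h$ nonconstant there.

Several ingredients come from earlier work. The snowflake coordinates are a closed version of a construction of Wu \cite{Wu} and of Romney and Vellis \cite{RV}. The walls are in the spirit of the counterexamples to unique continuation of Pliś \cite{Pl} and Martio \cite{Mar}. We build them by Morse cancellation \cite{Mi} and Calabi's method \cite{Ca}. The reduction to a scalar coefficient combines the laminates of Marino and Spagnolo \cite{MaS} with convex integration \cite{MS}. For discontinuous solutions of linear degenerate equations, see \cite{Gu} and its references.

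Section 2 contains the coordinates and the reduction to a scalar coefficient. In Section 3 we construct the cables and the function $h$. In Section 4 we bound the Green potentials of $\dv(A\nabla\,\cdot\,)$. Section 5 proves the two theorems.

\section{Preliminaries}

We write $\lesssim$ and $\approx$ for inequalities up to positive constants, and identify $\R^2$ with $\mathbb C$.

\subsection{Snowflake coordinates}

\begin{lem}\label{snow}
Let $\mathbb T=(\R/\mathbb Z)\times\{z\in\R^{n-2}:|z|\le\frac14\}$ and let $2\le L\le n-1$ be an integer. There are $D\in(L-1,L)$, a compact null set $\Gamma$ and a locally bi-Lipschitz homeomorphism $\Phi:\mathbb T\setminus\{z=0\}\to\mathbb T\setminus\Gamma$, equal to the identity on $\partial\mathbb T$ and smooth on an open set of full measure, such that
\[
|d\Phi|^2\approx|z|^{2-2D}ds^2+|dz|^2 .
\]
The inverse extends to a Lipschitz map sending $\Gamma$ into $\{z=0\}$.
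\end{lem}

\begin{proof}
Let $1/\varepsilon$ be a large odd integer. We define a simple lattice polygon $P$ in $\varepsilon\mathbb Z^L\subset\R\times\R^{n-2}$ from $(0,0)$ to $(1,0)$. It follows the $s$-axis, except in the lattice hyperplanes $s\in[\frac38,\frac58]$. In each of these it visits all lattice points of a fixed $(L-1)$-cube in $\{|z|\le\frac18\}$ with a vertex at $z=0$, alternately in one order and in the reverse order. Thus $s$ is nondecreasing on $P$, and $P$ is symmetric about $s=\frac12$. Its number of edges satisfies $c\varepsilon^{-L}\le N_0<\varepsilon^{-L}$, so $N_0=\varepsilon^{-D}$ with $D\in(L-1,L)$.

Let $Z=[0,1]\times\{|z|\le\frac14\}$. For $b,b'\in\{0,\pm e_1,\dots,\pm e_{n-2}\}$, call
\[
\pi(s,z)=\big(s+(1-s)\,b\cdot z+s\,b'\cdot z,\ z\big)
\]
a \emph{block map} on $Z$. For $|z|\le\varepsilon/3$, let $\pi'(\cdot,z)$ be the polygon which starts at $\pi(0,z)$, has edges parallel to those of $P$, has its vertices on the hyperplanes bisecting the angles of $P$, and stops on the far face of $\pi(Z)$. Each edge takes time $1/N_0$. By symmetry this polygon ends at $\pi(1,z)$. The map $\pi'$ is an embedding. On each of the $N_0$ pieces of $\{|z|\le\varepsilon/4\}$ it is a rescaled block map followed by an isometry.

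We claim that some bi-Lipschitz map $Z\to\pi(Z)$ equals $\pi$ on $\partial Z$ and $\pi'$ on $\{|z|\le\varepsilon/4\}$. Move the points $(i/N_0,0)$ linearly to the vertices of $P$. The intermediate polygons are simple, since $s$ increases strictly on them. They are symmetric, they stay in $\pi(Z)$, and their first and last edges lie on the axis. Hence, for small $r$, their parallel polygons form an isotopy of the tube $\{|z|\le r\}$ which fixes the end discs. We precede it by the linear interpolation from $\pi$. The velocity, extended by zero outside the interior of $\pi(Z)$, is Lipschitz. Its Whitney extension \cite[Ch.~VI]{St} is Lipschitz, and smooth off the set where it was prescribed. The flow proves the claim with $r$ in place of $\varepsilon/4$. Now let $R$ be a piecewise smooth bi-Lipschitz map, radial in $z$, which takes $\{|z|\le\varepsilon/4\}$ to $\{|z|\le r\}$ and is the identity for $|z|\ge\varepsilon/3$. Compose on the right with $R$, and on the left with $\pi'R^{-1}\pi'^{-1}$ extended by the identity. This proves the claim.

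Start with the identity and repeat this replacement in all blocks. After $k+1$ steps the map is final on $\{\varepsilon^{k+1}\le4|z|\le\varepsilon^k\}$. As there are finitely many block maps, it satisfies $|d\Phi|^2\approx(N_0\varepsilon)^{2k}ds^2+|dz|^2$ there. The inverses are uniformly Lipschitz and converge uniformly. The blocks of generation $k$ have total volume $O((N_0\varepsilon^{n-1})^k)\to0$.
\end{proof}

\subsection{Reduction to a scalar coefficient}

\begin{lem}\label{iso}
Let $u$ be a smooth submersion from an open subset of $\R^n$ to $\R^2$, and let $A$ be a smooth symmetric matrix field with $\Lambda_0^{-1}\le|Du|^{2-p}A\le\Lambda_0$. There is $\Lambda=\Lambda(n,p,\Lambda_0)$ with the following property. For every sufficiently small closed ball $B$ about a given point, there are a measurable $a:B\to[\Lambda^{-1},\Lambda]$ and a bi-Lipschitz $\psi:B\to B$ fixing $\partial B$ pointwise, such that $\tilde u=u\circ\psi$ satisfies
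\begin{equation}\label{isoeq}
\int_Ba|D\tilde u|^{p-2}D\tilde u:D(\varphi\circ\psi)=\int_B Du\,A:D\varphi\qquad\text{for all Lipschitz }\varphi .
\end{equation}
\end{lem}

\begin{proof}
Complete $u$ to oriented local coordinates, with inverse $X$. Put $F=DX$ and $S=(\det F)F^{-1}AF^{-T}$. Call any pair $(F,S)$ with $\det F>0$ and $S=S^T>0$ a \emph{state}. A state determines $A$, and also $Du$, as the first two rows of $F^{-1}$. Let $\mathcal K$ be the set of states with $A=a|Du|^{p-2}I$ and $\Lambda^{-1}<a<\Lambda$. A \emph{splitting} writes a state as a convex combination of two states whose difference is $(b\otimes e,\Sigma)$, with $|e|=1$ and $\Sigma e=0$.

\textbf{First step.} Write $A=\sum a_je_j\otimes e_j$ in an orthonormal basis. Fix $i$ and $t_\pm=1\pm t>0$, and set
\[
F_\pm=\big(I+(t_\pm^{-1}-1)e_i\otimes e_i\big)F,\qquad
A_\pm=t_\mp\Big(\frac{a_i}{1-t^2}e_i\otimes e_i+\sum_{j\ne i}a_je_j\otimes e_j\Big).
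\]
Then $S_\pm=(\det F)F^{-1}\big(a_ie_i\otimes e_i+\frac{t_\mp}{t_\pm}\sum_{j\neq i}a_je_j\otimes e_j\big)F^{-T}$. So this is a splitting, with weights $t_\pm/2$ and $e$ parallel to $F^Te_i$. Do this for $i=1,\dots,n$, with $1-t^2=a_i/\max_ja_j$. All final states are isotropic, and $A$ and $|Du|$ have changed by bounded factors. These factors, and the changes of $F$, become trivial as $A$ tends to a multiple of $I$.

Thus, for a suitable $\Lambda$, the state at the given point splits into states of $\mathcal K$. Take a relatively compact open set of states containing all the segments used. Let $\mathcal U$ consist of the states which reach $\mathcal K$ by finitely many splittings inside this set. Then $\mathcal U$ is open: translate the tree of splittings, and split its final states again by small amounts.

\textbf{Second step.} Given a splitting, write $\Sigma=\sum c_jf_j\otimes f_j$ with $f_j\perp e$. For a scalar function $\varphi$, the pair
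\[
\Big(D(b\,\partial_e\varphi),\ \sum c_j(f_j\partial_e-e\,\partial_{f_j})\otimes(f_j\partial_e-e\,\partial_{f_j})\varphi\Big)
\]
consists of a gradient and a symmetric divergence-free field. Take $\varphi=k^{-2}\chi(y)\eta(k\,y\cdot e)$, with $\chi$ a cut-off and $\eta$ periodic. Then the pair equals $\chi\eta''\cdot(b\otimes e,\Sigma)+O(1/k)$, with no error where $\chi$ is locally $1$. Choose $\eta''$ so that the two endpoints are taken on most of the period, and induct on the number of splittings. We see that each constant state in $\mathcal U$ has a compactly supported perturbation of this type in a ball, with values in $\mathcal U$ and with arbitrarily small mean distance to $\mathcal K$.

\textbf{Iteration step.} Let $O=X^{-1}(B)$, with $B$ so small that $(F,S)(O)\subset\mathcal U$. Apply the second step repeatedly in small disjoint balls. We obtain smooth $Y_k=(DX_k,S_k)$ with values in $\mathcal U$, unchanged near $\partial O$, with $\dv S_k=\dv S$ and $\int\dist(Y_k,\mathcal K)\to0$. The increments have mean zero on these balls, so we may require $|\langle Y_{k+1}-Y_k,Y_j\rangle_{L^2}|\le2^{-k}$ for $j\le k$. Then $\|Y_k-Y_j\|^2=\|Y_k\|^2-\|Y_j\|^2+O(2^{-j})$, so the bounded sequence $Y_k$ converges in $L^2$.

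By degree theory each $X_k$ is a diffeomorphism onto $B$. The limit $\tilde X$ is therefore bi-Lipschitz, and $(D\tilde X,\tilde S)\in\overline{\mathcal K}$ a.e. Put $\psi=X\circ\tilde X^{-1}$. After a change of variables, \eqref{isoeq} follows from the fact that $\tilde S-S$, extended by zero, is divergence free.
\end{proof}

\subsection{Exponents and the model manifold}

From now on $p>2$ and $n\ge250p^2/(p-2)$. Let $L=\lfloor n/(8p)\rfloor$, take $D$ from Lemma \ref{snow}, and put
\[
\kappa=n-p+D(p-2),\quad \nu=\frac{n(p-2)}{p-1},\quad\gamma=\frac{n+1}{p-2},\quad\alpha=\frac{3L}n,\quad\beta=\frac{\kappa+3L}{n-2}.
\]
We shall use the inequalities
\begin{gather}
\alpha(n-4)>D+L,\label{e1}\\
\alpha(n-3)+\beta(n-2)>\kappa+4D+L,\qquad \kappa>\alpha(n-1)+\beta\nu+L,\label{e2}\\
1+\beta(\gamma+n-\nu+1)\le D(L-1),\qquad n-3-2D\ge4D(2p-1).\label{e3}
\end{gather}
The first two follow from $\alpha(n-4)\ge2L$. The third follows from $\kappa-\beta\nu\ge\frac n{p-1}-2-3L>4L$. Since $\beta\le\frac54$, the left side of the fourth is at most $\frac{3n}{p-2}\le(\frac n{9p})^2\le(L-1)^2$. The last follows from $8pD\le n$.

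Let $\M=[0,\infty)\times S^{n-3}\times(\R/2\pi\mathbb Z)\times\R$, with coordinates $(y,\theta,\tau,t)$ and metric
\[
dy^2+d\theta^2+\rho^{-2D}d\tau^2+\rho^{-2}dt^2,\qquad \rho=\rho(y)=\rho_0e^{-y/K}.
\]
Here $K\ge1$ and $\rho_0\le1/K$, so $\M$ has uniformly bounded geometry. Gradients and integrals on $\M$ refer to this metric.

Write $S^{n-1}=\mathbb T\cup(\mathbb D\times S^{n-3})$, where $\mathbb D$ is the unit disc. We map $\M$ into $\R^n$ by
\begin{equation}\label{map}
x=e^t\,\Phi\big(\tau/2\pi,\ e^{-y/K}\theta/4\big).
\end{equation}
This map multiplies lengths by $e^t\rho$, up to constants depending on $K$ and $\rho_0$. Hence an equation $\dv(A\nabla u)=0$ on $\M$ becomes one of $p$-Laplace type in $\R^n$ if
\begin{equation}\label{ptype}
A\approx(e^t\rho)^{n-p}|\nabla u|^{p-2}.
\end{equation}
The basic scalar solution is $\tau$. It has $|\nabla\tau|=\rho^D$ and $\dv(w_0\nabla\tau)=0$, where
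\[
w_0=e^{(n-p)t}\rho^\kappa .
\]

The parameters will be chosen in this order: $\omega_0$ small, $K$ large, $\rho_0$ small, and then $J_0$, $M$, $t_1$ large. In Sections 3 and 4, implicit constants depend only on $n$, $p$ and, once it is fixed, $\omega_0$. Constants $C'$ may also depend on $K,\rho_0,J_0$, but not on $M$ or $t_1$.

\section{A scalar quasilinear equation}

\subsection{The cables}

A cable is indexed by an integer $k\ge2$, a point $\tau_0$ of a maximal $\rho(k)^D$-separated subset of the circle, and a number $t_0\in\rho(k)\mathbb Z$. Its axis $s\mapsto(y,\theta,\tau_0,t)$, $s\ge0$, is defined by $t(0)=t_0$ and
\[
\frac{dt}{ds}=\rho(y),\quad y_*=k+\frac{K(n-p)}{\kappa+4D}(t-t_0),\quad J=\min\Big\{s,J_0+\frac{y_*}L\Big\},\quad y=y_*-(J-J_0)^+ .
\]
We round off the corners at unit scale, which does not affect the estimates. We call $J$ the \emph{age}, and say that the cable is \emph{young} while $J=s$. Put
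\[
\lambda=e^{J/K},\qquad\omega=\omega_0(1+J)^{-2}\lambda^{-\alpha},\qquad\theta=\big((1+J)^{-1}\lambda^{-\alpha},\theta'\big).
\]
The last formula refers to a fixed chart $[-1,2]^{n-3}$ inside a hemisphere, and $\theta'\in[0,1]^{n-4}$ is constant on each cable. The axis has bounded speed, $t\to\infty$ along it, and $y\ge(1-1/L)y_*$. Considering the young part and the rest separately, we find
\begin{equation}\label{axis}
\lambda\le C'\rho^{-1/(L-1)},\qquad ds\le C'\lambda^L\,dJ,\qquad t-t_0\lesssim\log\lambda .
\end{equation}

\begin{lem}\label{sep}
If $J_0$ is large, the constants $\theta'$ can be chosen so that every point of an axis has distance at least $c\,\omega/\omega_0$ from all other axes.
\end{lem}

\begin{proof}
For two points whose ages differ by at least $1$, the first component of $\theta$ gives the separation. Say that two cables \emph{meet at age $j$} if they have points of age in $[j,j+2]$ whose $(y,\tau,t)$-projections are within distance $1$. We count the cables $(k',\tau_0',t_0')$ which meet a given one at age $j$, writing $\lambda=e^{j/K}$. At the meeting, $k'\le y+j+C$. So for each $k'$ there are $O(\lambda^D)$ values of $\tau_0'$.

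If both cables are young, then $k$ and $k'$ are within $j+C$ of $y$, and $|t_0-t_0'|\lesssim(1+j)\lambda^2\rho(k')$. This gives $O((1+j)^2\lambda^{D+2})$ cables. Otherwise $j\ge J_0-C$, $k'\le Lj+C$ and $|t_0-t_0'|\lesssim1+j$. This gives $O(\rho_0^{-1}(1+j)^2\lambda^{D+L})$ cables. By \eqref{e1}, for large $J_0$ the total number $N_j$ satisfies
\[
\sum_jN_j\big((1+j)^{-2}e^{-\alpha j/K}\big)^{n-4}\le C .
\]
Enumerate the cables. Choose each $\theta'$ outside the balls of radius $c(1+j)^{-2}e^{-\alpha j/K}$ about the earlier choices which it meets at age $j$, for all $j$. For small $c$ these balls do not cover the cube.
\end{proof}

Prolong each axis a little to $s<0$, keeping $y,\theta,\omega$ constant. In the slice $t=t(s)$ use the coordinates
\[
z=\int_0^s\frac{ds}\omega,\qquad \xi=\frac1\omega\Big(\frac{\tau-\tau_0}{\rho(y(s))^D},\ y-y(s),\ \theta-\theta(s)\Big)\in\R^{n-1}.
\]
Let $T_R=\{|\xi|\le R,\ z\ge2-R\}$ and $R_1=c/\omega_0$, with $c$ small. The tubes $T_{2R_1}$ are disjoint and lie in $\{y>1\}$. In them the metric is comparable to $\omega^2(d\xi^2+dz^2)$. A \emph{section} is a part of a tube where $z$ ranges over a unit interval.

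\subsection{The prescribed gradient}

The \emph{wall} of a cable is $\{|\xi|=1,\ z\ge0\}$. Its \emph{holes} are the points $P_i=(e,i)$, $i=0,1,\dots$, where $e$ is a fixed unit vector. Its \emph{mouth} is the section $0\le z\le1$. In $T_2$ define
\[
M_z=\min\{e^z,M\},\quad d=\frac{\lambda^{-\beta}}{M_z},\quad l=d+\big||\xi|-1\big|,\quad\delta=d+\min_i|(\xi,z)-P_i|,\quad\vartheta=\frac l\delta .
\]
Put $\vartheta_*=d/\delta$ for $|\xi|\le1$, and $\vartheta_*=\vartheta$ for $|\xi|\ge1$. The local scale, the conductivity and the gradient are
\begin{equation}\label{wg}
\ell=\omega l,\qquad w=w_0\,\vartheta^{n+1}\vartheta_*^{\nu}\,b,\qquad g=\rho^D\,\vartheta^{\gamma}\vartheta_*^{n-\nu}/b,\qquad\text{where }b=\min\{\vartheta_*^{-1},M_z\}^{\nu+1}.
\end{equation}
Outside the tubes $T_2$, put $w=w_0$ and $g=\rho^D$, and let $\ell$ be the smaller of $1$ and the distance to the axes. The functions $\ell,w,g$ vary by bounded factors on balls of radius $c\ell$. With constants that depend also on $K,\rho_0,J_0,M$, we have
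\begin{equation}\label{size}
w\approx(e^t\rho)^{n-p}g^{p-2},\qquad g\ell\gtrsim\rho^{2D}.
\end{equation}
The first relation is immediate. For the second, in $T_2$ we have $g\ell\gtrsim\rho^D\omega\,d^{\gamma+n-\nu+1}$ and $\omega\gtrsim1/\lambda$, so \eqref{e3} and \eqref{axis} apply. Outside $T_2$ the bound follows from that on the nearest tube, or from $\ell=1$.

Cover each tube by \emph{cells}, which are balls of radius $c\ell$ with bounded overlap. The \emph{spine} of $P_i$ is the segment from $(0,i)$ to $(2e,i)$. Starting from a cell in $T_2$, move perpendicularly away from the wall, increasing $l$ by a definite factor at each step, until $\vartheta\approx1$. Then step to the nearest spine, at a point on the same side of the wall with comparable $\delta$. Continue along the spine towards $(2e,i)$. This gives each cell a \emph{parent}, a bounded number of cells away. The last cells of the spines, and the cells outside $T_2$, are \emph{roots}.

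Define the amplitude $H=g\ell$ and the current $I=wg\ell^{n-1}$. If $q^{(j)}$ is the $j$-th ancestor of $q$, then
\begin{equation}\label{tree}
H(q^{(j)})\gtrsim(1+c)^jH(q),\qquad\sum_{q'\text{ descendant of }q}I(q')\lesssim I(q).
\end{equation}
Indeed, $\delta$ is essentially constant during the perpendicular steps. When $l$ is divided by $\sigma$, the number of descendants grows like $\sigma^{n-1}$, while $H$ is divided by at least $\sigma$ and $I$ by at least $\sigma^{2n}$. On the inner half of a spine $\delta$ decreases, $I$ is proportional to $1/\delta$, and $H$ grows at least as fast, because $n-\nu>2$. On the outer half, $H$ is proportional to $\delta$ and $I$ to $\delta^{n-1}$.

\subsection{Existence of solution}

\begin{Th}\label{real}
If $\omega_0$ is small, there are a smooth $h:\M\to\R/2\pi\mathbb Z$ and a smooth symmetric field $A\approx w$ with $\dv(A\nabla h)=0$ and the following properties.
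\begin{enumerate}
\item Outside the tubes $T_{R_1}$, $h=\tau$ and $A=w_0$. Everywhere, $|h-\tau|\lesssim\rho^D$.
\item For $j\ge1$, $|\nabla^jh|\le C_jg\ell^{1-j}$ and $|\nabla^jA|\le C_jw\ell^{-j}$.
\item The critical set $Q$ of $h$ is $c\ell$-separated, and $|\nabla h|\approx g\min\{1,\dist(\cdot,Q)/\ell\}$.
\end{enumerate}
\end{Th}

\begin{proof}
We work in one tube. Lengths are measured in units of a regularized $\ell$, and differences of values in units of $H$. The geometry is then bounded.

All choices below can be made with uniform constants, for the following reason. Each takes place in a ball of bounded radius and is subject to open conditions. The normalized data in such a ball range over a bounded, hence precompact, subset of $C^\infty$, so finitely many choices suffice. To deal with overlaps, we divide the balls into a bounded number of disjoint families and treat the families in turn.

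\textbf{First step: a Morse function.} Let $\chi$ vanish on $T_2$ and equal $1$ outside $T_3$. Add small cut-off linear functions to $\tau_0+\chi(\tau-\tau_0)$ inside $T_4$. By Sard's theorem we obtain a uniformly Morse function $h_0=\tau_0+O(H)$. Take a fine net in $T_4$, away from the critical points. In a very small ball about each net point create a local maximum and a local minimum, each with a cancelling saddle.

Call a path \emph{ascending} if the function has positive derivative along it. An \emph{exit} is a point with $\xi_1$ so large that it lies beyond all modifications. The new function has the following property, and the symmetric one for descending paths.

\smallskip
$(*)$ \emph{From each regular point at bounded distance from $T_4$, an ascending path of bounded length leads to a local maximum or to an exit.}
\smallskip

Indeed, follow the gradient, sidestepping saddles, until a maximum is reached or unit distance is covered. In the second case the path contains a point outside the small balls, at a definite distance from the critical points of $h_0$. The open cone of ascending directions there leads to one of the new maxima, or into the region where $h_0=\tau$, from which one can reach an exit.

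Property $(*)$ survives further Morse modifications in sufficiently small balls. One first ascends away from such a ball, or to a maximum in it, and then chooses the path so that it misses these balls.

\textbf{Second step: removal of the extrema.} Put $H_*(q)=\inf_{j\ge0}(1+c)^{-j}H(q^{(j)})$. By \eqref{tree}, $H_*\approx H$, and $H_*$ grows by at least the factor $1+c$ from a cell to its parent. Assign each maximum to a nearby cell $q$, so that every cell of $T_2$ receives one. Raise it radially, in Morse coordinates, to the height $\tau_0+CH_*(q)$, with $C$ large. Lower the minima in the same way.

For each maximum choose a \emph{ridge curve} of bounded length. It starts just before the maximum and passes through it on a straight line in Morse coordinates. It ends while climbing radially towards a maximum of the parent cell, at a height greater than all earlier heights on the curve. For a root, it ends instead in the region $h_0=\tau$, climbing in the direction $\xi_1$. Choose \emph{valley curves} for the minima likewise. By general position the curves are embedded and disjoint, they avoid all other critical points and modified extrema, and the height $f(s)$ along each is a Morse function.

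Suppose $f'(s_0)=0$ at a regular point on a ridge curve. Choose coordinates $(s,\zeta)$ in which the curve is $\zeta=0$ and the function is $f(s)+\zeta_1$. Let $B$ be compactly supported, and such that $\zeta_1+B(\zeta)$ has exactly two critical points, both nondegenerate: a maximum at $0$ and a saddle. Add
\[
\varepsilon^3\chi\big((s-s_0)/\varepsilon\big)B(\zeta/\varepsilon^3),
\]
where $\chi$ is now an even bump, equal to $1$ near $0$ and nonincreasing on $[0,\infty)$. For small $\varepsilon$ this creates just two critical points. One lies on the curve and has negative transversal Hessian. The other is a saddle off the curve. Treat the valley curves symmetrically, and call the result $h_1$.

Along a ridge curve there are now coordinates with $\zeta\cdot\partial_\zeta h_1\le-c|\zeta|^2$ for small $\zeta$. Near the critical points on the curve we already have them. Elsewhere $f'\ne0$, so adding to $s$ a linear and a quadratic form in $\zeta$ removes the linear term and makes the quadratic term negative. Choose $\tilde f\ge f$ with $\tilde f'>0$ and $\tilde f=f$ near both ends. In a very thin tube about the curve, put
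\[
h=h_1+\chi(|\zeta|/\varepsilon')\,\big(\tilde f(s)-f(s)\big).
\]
Then $\zeta\cdot\partial_\zeta h<0$ off the curve and $\partial_sh>0$ on it. So the thin tube contains no critical point, and inside it one can ascend to the curve. Do the symmetric operation on the valley curves. The function $h$ is uniformly Morse and has only saddles.

From any regular point one can now ascend to a ridge curve, or to an exit, within bounded distance. To see this, first move radially to a fixed distance from any nearby valley curve. Then use $(*)$ for $h_1$, with a path missing the valley curves. The radius $\varepsilon'$ is chosen after these paths. The ridge curves then lead through the successive ancestors to an exit. The same holds for descending paths.

\textbf{Third step: the flux.} We regard divergence-free fields as closed $(n-1)$-forms. Integrating in $\theta_1$ from the axis gives a primitive of $w_0\nabla\tau$ of size $O(w_0\rho^D\omega|\xi|)$. Cutting off this primitive gives a divergence-free $\sigma_0$ which vanishes on a tube $T_{R}$ containing all modifications of $h$, and equals $w_0\nabla\tau$ outside $T_{2R}$. Here $R$ is independent of $R_1$.

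Near a saddle $q$ there are coordinates in which $h$ is a harmonic quadratic polynomial. So $\dv(A_q\nabla h)=0$ there for a smooth $A_q\approx w$. Cutting off a primitive gives a compactly supported divergence-free $\sigma_q$, equal to $A_q\nabla h$ on a ball of radius $2r_0$.

Take a fine net of the points of $T_{2R}$ at distance at least $r_0$ from $Q$. Through each net point $x$ there passes a uniformly ascending path which comes from $\xi_1=-R_1/2$ and goes to $\xi_1=R_1/2$. In both directions it follows the ancestors of cells near $x$. Close it by an arc at distance about $R_1/2$ from the axis, in the variable $\xi$. Average the loop smoothly over its displacements by at most $c\ell$, and give it the total current $I(x)$. This is a smooth divergence-free field. Let $\sigma_1$ be the sum of these fields.

By \eqref{tree}, $|\sigma_1|\lesssim wg$. Away from the closing arcs, $\sigma_1\cdot\nabla h\ge0$. On $T_{2R}$, at distance at least $r_0$ from $Q$, we have $\sigma_1\cdot\nabla h\gtrsim wg^2$. In a smaller fixed neighbourhood of $Q$, $\sigma_1=0$. Near a point of the closing arcs, the currents of $O(R_1)$ sections are spread over an area of order $(R_1\omega)^{n-1}$, so $|\sigma_1|\lesssim R_1^{2-n}wg$ there.

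Put $\sigma=\sigma_0+\sum_q\sigma_q+C\sigma_1$, with $C$ large and then $R_1$ large. Then $\dv\sigma=0$, and $\sigma=A_q\nabla h$ near $q$. Elsewhere $|\sigma|\lesssim wg$ and $\sigma\cdot\nabla h\gtrsim wg^2$. There we define
\[
A=\frac{\sigma\otimes\sigma}{\sigma\cdot\nabla h}+w\Big(\mathrm{Id}-\frac{\nabla h\otimes\nabla h}{|\nabla h|^2}\Big),
\]
with $w$ regularized. We join this field to the $A_q$ by a partition of unity. Then $A\nabla h=\sigma$, and all assertions follow.
\end{proof}

\section{Potential upper bound}

Let $\Lo=\dv(A\nabla\,\cdot\,)$. We treat two weights at once:
\[
m(t)=1\qquad\text{or}\qquad m(t)=1/\log(t_1^2+t^2).
\]
Put $\Psi=m(t)(\rho/\rho_0)^{2D}$ and $U=wg^2\rho^{-2D}$. By \eqref{wg}, $U\le\min\{w,w_0\}$ and $w\le Mw_0$. Let $\mathcal C$ be the union, over all cables, of the \emph{cores} $\{|\xi|\le\frac12,\ z\ge\log M\}$.

\begin{lem}\label{sob}
Let $\omega_0$ be small, and let $f$ be a compactly supported Lipschitz function vanishing on $\mathcal C$. Then
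\begin{equation}\label{P}
\int wf^2\lesssim\int w|\nabla f|^2 .
\end{equation}
There is $\chi>1$ such that, if $f$ is also supported in a unit ball with centre $P$, then
\begin{equation}\label{S}
\Big(\int\frac{w}{w_0(P)}|f|^{2\chi}\Big)^{1/\chi}\lesssim\int\frac w{w_0(P)}|\nabla f|^2 .
\end{equation}
\end{lem}

\begin{proof}
Change the parents inside the wall as follows. Follow each spine away from its hole to the axis and then, if $z<\log M$, follow the axis into $\mathcal C$. Outside the wall keep the parents unchanged.

Consider the conductance $w\ell^{n-2}$. Its sum over the $j$-th generation of descendants of a cell decays geometrically in $j$. For the perpendicular steps, dividing $l$ by $\sigma$ divides the conductance by at least $\sigma^{2n-2}$. Along a spine it grows at least like $\delta^{n-2-\nu}$. Along the axis it is comparable to $w_0\omega^{n-2}\lambda^{-\beta\nu}e^z$, whose logarithmic derivative in $z$ is $1+O(\omega_0)$.

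Write the mean of $f$ on a cell as a telescoping sum along its ancestors. Apply Poincaré's inequality at each step, and the Cauchy--Schwarz inequality with a slowly growing geometric weight. We get
\begin{equation}\label{hardy}
\int_{T_2}w\,\frac{|f-f_*|^2}{\ell^2}\lesssim\int_{T_3}w|\nabla f|^2 .
\end{equation}
Here $f_*=0$ inside the wall. Outside the wall, $f_*$ is the mean of $f$ on the root of the section.

Off the tubes $\{|\xi|<\frac32,\ z>0\}$ we have $w\approx w_0$. Extend $f$ from there across these tubes, section by section, using reflection, local means and a partition of unity. The extension $\bar f$ satisfies $\int w_0|\nabla\bar f|^2\lesssim\int w|\nabla f|^2$. Every point of $\M$ is within bounded distance of a mouth. A mouth has size $\omega_0$, and \eqref{hardy} controls the mean of $f$ on it. Poincaré's inequality on balls of bounded radius therefore gives $\int w_0\bar f^2\lesssim\int w|\nabla f|^2$. Since $w\le w_0$ outside the walls, this and \eqref{hardy} prove \eqref{P}.

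For \eqref{S}, the usual Sobolev inequality controls $\bar f$, and hence $f_*$ by Jensen's inequality. For $f-f_*$, apply the Sobolev inequality on each cell, or on its part on one side of the wall. Compared with the terms of \eqref{hardy}, this produces the factor $(\ell^nw/w_0)^{1/\chi-1}\ell^2$. Now $w/w_0\gtrsim\vartheta^{n+1}\lambda^{-\beta\nu}$ and $\ell\lesssim\vartheta\lambda^{-\alpha}$, so $w/w_0$ is bounded below by a fixed power of $\ell$. The factor is therefore bounded for $\chi$ close to $1$, and we can sum over the cells.
\end{proof}

We now fix $\omega_0$.

\begin{Th}\label{green}
Let $K$ be large and $\rho_0\le1/K$, and then let $J_0,M,t_1$ be large. There is a positive linear operator $\mathcal G$ such that, whenever $|f|\le\Psi U$, the function $v=\mathcal Gf$ satisfies
\[
-\Lo v=f,\qquad v=0\ \text{ on }\{y=0\},\qquad|v|\le C\Psi .
\]
The constant $C$ is independent of $K,\rho_0,J_0,M,t_1$.
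\end{Th}

\begin{proof}
By comparison and exhaustion, it is enough to bound the solution of $-\Lo v=\Psi U$ in a smooth bounded domain, with zero boundary values. Extend $v$ by zero, and let $S=\sup v/\Psi$. We may assume $S\ge1$.

\textbf{First step.} We show that
\begin{equation}\label{core}
v\le C'M^{-1/2}S\,\Psi\qquad\text{on }\mathcal C .
\end{equation}
Fix a cable. Take a cut-off $\eta$ equal to $1$ on $\{|\xi|\le1,\ z\ge1\}$ and vanishing for $|\xi|\ge1+d$ and for $z\le0$. For $1\le|\xi|\le1+d$ we have $w\lesssim w_0(d/\delta)^n$. Hence, on each section,
\[
\int w|\nabla\eta|^2\lesssim\frac{w_0\omega^{n-2}}d\int_d^\infty\Big(\frac d\delta\Big)^n\delta^{n-2}\,d\delta=w_0(\omega d)^{n-2}.
\]
Also $U\lesssim w_0(d/\delta)^{2n-\nu}$ on the support of $\eta$, so $\int\eta^2U\lesssim w_0(\omega d)^n$ on each section.

Along the axis, $\rho$ equals $e^{-y_*/K}\lambda$ up to a factor $C'$. The definition of $y_*$ makes
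\[
N_*=e^{(n-p)t}e^{-(\kappa+4D)y_*/K}
\]
constant along it. Thus $w_0\Psi^2$ equals $N_*m^2\lambda^{\kappa+4D}$ up to a factor $C'$. By \eqref{axis}, $\lambda^{-\varepsilon}\le m(t)/m(t_0)\le\lambda^\varepsilon$, where $\varepsilon\to0$ as $t_1\to\infty$. Test the equation with $\eta^2v$. There are $ds/\omega$ sections in a length $ds$, so \eqref{axis} and \eqref{e2} give
\[
\int\eta^2w|\nabla v|^2\le C'S^2N_*m(t_0)^2\int_0^\infty\lambda^{\kappa+4D+L-\alpha(n-3)-\beta(n-2)+2\varepsilon}\,dJ\le C'S^2N_*m(t_0)^2 .
\]

In the core, $w\approx Mw_0\lambda^{-\beta\nu}$. Let $P$ be a point of the core. By \eqref{e2}, the resistance from $P$ to infinity satisfies
\[
\int_{s(P)}^\infty\frac{ds}{w\,\omega^{n-1}}\le\frac{C'e^{-4Dy_*(P)/K}}{MN_*}\int_{J(P)}^\infty(1+J)^{2n}\lambda^{\alpha(n-1)+\beta\nu+L-\kappa}\,dJ\le\frac{C'\,\Psi(P)^2}{MN_*m(t_0)^2}.
\]
In the last step we used $y_*\ge y$, and absorbed the factor $\lambda(P)^{2\varepsilon}$ by the strict inequality in \eqref{e2}.

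Since $v$ vanishes far along the cable, we may telescope its means over the sections of $\{|\xi|\le\frac34\}$. The square of the mean near $P$ is then at most a constant times the product of the energy and the resistance, that is, at most $C'S^2\Psi(P)^2/M$. On such a section $\Lo$ is uniformly elliptic and $U/w\lesssim M^{-2}$. The local bound for subsolutions gives \eqref{core}.

\textbf{Second step.} Let $P\in\M$ be arbitrary. We have $|\nabla\log w_0|+|\nabla\log\Psi|\lesssim1/K$, and a ball of radius $R\ge1$ has volume $O(R^3e^{CR/K})$. Put $R=c_1K\log M$. Here $c_1$ is so small that $w_0$ and $\Psi$ vary by at most the factor $M^{1/4}$ on $B(P,R)$, and that the volume of this ball is $O(R^3M)$. By \eqref{core}, for large $M$ the function
\[
v_1=\big(v-\tfrac14S\Psi(P)\big)^+
\]
vanishes on $\mathcal C\cap B(P,R)$.

Let $\eta=(e^{-c_0\dist(\cdot,P)}-e^{-c_0R})^+$. Test with $\eta^2v_1$ and apply \eqref{P} to $\eta v_1$. We obtain
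\[
\int w\eta^2v_1^2\lesssim c_0^2\int w\eta^2v_1^2+e^{-2c_0R}\int_{B(P,R)}wv_1^2+\int\eta^2\Psi^2\frac{U^2}w .
\]
Fix $c_0$ so that the first term on the right is absorbed. The second is $O(M^{3-2c_0c_1K}R^3)\,S^2w_0(P)\Psi(P)^2$. Since $U^2/w\le w_0$, the third is $O(w_0(P)\Psi(P)^2)$ when $K$ is large. So, for $K$ large and then $M$ large,
\[
\int_{B(P,1)}wv_1^2\lesssim(1+S^2/M)\,w_0(P)\Psi(P)^2 .
\]

All further truncations of $v_1$ vanish on $\mathcal C\cap B(P,1)$, and $-\Lo v_1\le\Psi w$. We may therefore run De Giorgi's iteration with \eqref{S}, for the measure $w/w_0(P)$. It uses only the measures of level sets of $v_1$, and not that of the whole ball. It gives $v_1(P)\lesssim(1+SM^{-1/2})\Psi(P)$. Hence $S\le S/4+C(1+SM^{-1/2})$, and $S\le C$ for large $M$.
\end{proof}

\section{Discontinuous solutions and the Wolff potential}

We prove both theorems together. For Theorem \ref{A}, take $m=1$ and $\chi_1=1$. For Theorem \ref{B}, take the second weight and write $\langle t\rangle=(t_1^2+t^2)^{1/2}$. In that case let $\chi_1$ be a smooth function of $\rho^{4D}\langle t\rangle$, with values in $[0,1]$, equal to $0$ below $1$ and to $1$ above $2$.

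\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
\textbf{First step: the function $\phi$.} Let $\chi_0(y)\in[0,1]$ be a cut-off with $\chi_0(0)=1$, supported in $y<1$. Put $\phi_0=1+\chi_0+\mathcal G\Lo\chi_0$. By Theorem \ref{green} with $m=1$, and the maximum principle on the exhausting domains,
\[
\Lo\phi_0=0,\qquad\phi_0=2\ \text{ on }\{y=0\},\qquad1\le\phi_0\le\min\{2,\,1+C(\rho/\rho_0)^{2D}\}.
\]
Thus $2-\phi_0\ge\frac12$ at depth $y=CK$. Apply Harnack's inequality along a line in the hemisphere without cables, and then along the collar $y<1$. Hopf's lemma gives $-\partial_y\phi_0\ge c(K)$ on $\{y=0\}$.

Let $V=A\nabla h\cdot\nabla h$, so that $mV\lesssim mwg^2=\rho_0^{2D}\Psi U$. For the second weight,
\[
|\Lo(m\phi_0)|\lesssim\frac{mw}{\ell\,\langle t\rangle\log t_1}.
\]
On the support of $\chi_1$ we have $1/\langle t\rangle\le\rho^{4D}$. So by \eqref{size} the right side is at most $mwg^2$ there, if $t_1$ is large. For small $\rho_0$, the contraction principle in the norm $\sup|v|/\Psi$ solves
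\[
v=\mathcal G\big(V(m\phi_0+v)+\chi_1\Lo(m\phi_0)\big),\qquad|v|\lesssim m\rho^{2D}.
\]
The constant here is independent of $\rho_0$. Hence, for $\rho_0$ small in terms of $K$, the function $\phi=m\phi_0+v$ satisfies $\phi\approx m$ and
\[
\Lo\phi+V\phi=f:=(1-\chi_1)\Lo(m\phi_0),\qquad \phi=2m,\quad-\partial_y\phi\ge\tfrac12c(K)m\ \text{ on }\{y=0\}.
\]

From now on constants may depend on all parameters. For Theorem \ref{B} we keep only the region $t<-t_1$. We have $|\phi/m-1|\lesssim\rho^{2D}\lesssim g\ell$ by \eqref{size}. Schauder estimates on the cells then give
\begin{equation}\label{grad}
|\nabla(\phi/m)|+\ell\,|\nabla^2(\phi/m)|\lesssim g .
\end{equation}

\textbf{Second step: the system on $\M$.} Put $u=e^{ih}/\phi$. Since $\Lo e^{ih}=-Ve^{ih}$, we have $\dv(\phi^2A\nabla u)=-e^{ih}f$. Set
\[
\Delta=m'/m,\qquad\tilde A=\phi^2A+(1-\chi_1)m^2(e^t\rho)^{n-p}(\Delta\rho)^{p-2}\,\mathrm{Id},\qquad r=e^tm^{p/(n-p)},
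\]
and let $\mu=-\dv(\tilde A\nabla u)$. For $m=1$ this gives $\mu=0$.

For the second weight, $\mu$ is supported in $\{\rho^{4D}\le2/\langle t\rangle\}$, and its density is $O(e^{(n-p)t}\rho^{n-2}/\ell)$. By \eqref{size}, $\ell\gtrsim\rho^D$. The volume element is $\rho^{-D-1}dy\,d\theta\,d\tau\,dt$. So, by \eqref{e3}, the mass of $\mu$ below height $t$ is at most
\begin{equation}\label{mass}
Ce^{(n-p)t}|t|^{-(n-3-2D)/(4D)}\lesssim r^{n-p}m^{-p}|t|^{1-2p}\lesssim r^{n-p}|\log r|^{-2(p-1)} .
\end{equation}

We have $\phi^2|\nabla u|^2=|\nabla h|^2+|\nabla\log\phi|^2$. By \eqref{grad}, $m|\nabla u|\approx g+\Delta\rho$ outside the balls of radius $c\ell$ about the points of $Q$. Also $\Delta\rho\lesssim g$ where $\chi_1\neq0$. So, outside these balls,
\begin{equation}\label{final}
\tilde A\approx(r\rho)^{n-p}|\nabla u|^{p-2}.
\end{equation}

Inside such a ball the same holds if $\Delta\rho/g$ is large. Otherwise, rescale it to the unit ball centred at $0$. There $\tilde A\approx m^2w$, and by \eqref{grad}, $m|\nabla u|\approx g(|x|+\epsilon)$ for some $\epsilon\in[0,1]$. Make the change of variables
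\[
x\mapsto x\Big(\frac{|x|+\epsilon}{1+\epsilon}\Big)^{-\frac{p-2}{n-p}} .
\]
It fixes the boundary and has bounded distortion, because $p-2<n-p$. If $\varpi$ is its scale factor, it multiplies $\tilde A$ by about $\varpi^{2-n}$ and $|\nabla u|$ by about $1/\varpi$. Since $\varpi^{p-n}\approx(|x|+\epsilon)^{p-2}$, we obtain \eqref{final} in the ball too. The gradient and the flux remain bounded, so the centre is removable.

\textbf{Third step: the rank.} We need $dh\wedge d\phi\ne0$ a.e., before the last change of variables. For Theorem \ref{B}, Thom's transversality theorem gives this after an interior perturbation of $\phi$ which is arbitrarily small in the Whitney topology. We include its effect in $\mu$, and \eqref{mass} is preserved.

For Theorem \ref{A}, suppose that $dh\wedge d\phi=0$ on a set of positive measure. Take a density point where $dh\neq0$. The form vanishes to infinite order there, so the Taylor series of $\phi$ is a series $P$ in $h$ alone. The equation gives $P''+P=0$. So, for suitable constants, $\phi-c\cos(h-c')$ vanishes to infinite order. It solves $\Lo\psi+V\psi=0$, whose coefficients are smooth. By strong unique continuation \cite{Ar} it vanishes on all of $\M$. This contradicts $\phi>0$, since $h$ takes every value.

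\textbf{Fourth step: the rest of the sphere.} On $\mathbb D\times S^{n-3}\times\R$ use the product metric and polar coordinates $Re^{i\tau}$ on $\mathbb D$. Put $u=Re^{i\tau}/(2m)$. This matches the values on $\{y=0\}$.

The flux of $u$ from this boundary into $\M$, per unit $d\theta\,d\tau\,dt$, is $e^{i\tau}F$. By the first step, $F$ is smooth and $F\approx\Sigma:=me^{(n-p)t}$. Choose a smooth $P\approx\Sigma$ which equals $\Sigma$ for $R\le\frac12$ and $F$ at $R=1$, with $|\partial_RP|\lesssim\Sigma$. Define
\[
\sigma=e^{i\tau}\big(i\Sigma\,e_\tau+P\,e_R+P_1e_t\big),\qquad P_1=\int_{-\infty}^t\frac{\Sigma-\partial_R(RP)}R\,dt=O(\Sigma).
\]
Then $\sigma$ is smooth and divergence free, and its normal flux matches. On the other hand,
\[
\nabla u=\frac{e^{i\tau}}{2m}\big(ie_\tau+e_R-R\Delta\,e_t\big),
\]
and $\Delta$ is as small as we wish when $t_1$ is large. Hence $\sigma=\tilde A\nabla u$ for a symmetric $\tilde A\approx m\Sigma\approx r^{n-p}|\nabla u|^{p-2}$, smooth for $R>0$. Here $u$ has rank two.

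\textbf{Fifth step: passage to $\R^n$.} Transport $u$, $\tilde A$ and $\mu$ by \eqref{map}, with $r$ in place of $e^t$ and with $\Phi$ extended by the identity. Note that $d\log r/dt\approx1$. By \eqref{final}, as in \eqref{ptype}, we obtain
\[
-\dv(Du\,A)=\mu,\qquad A\approx|Du|^{p-2},\qquad|Du|\lesssim\frac1{m|x|},
\]
away from the origin and the cone over $\Gamma$. The domain is $\R^n$ for Theorem \ref{A}, and a ball for Theorem \ref{B}.

Near the cone over $\Gamma$, and away from $0$, the map $e^{i\tau}/m$ is Lipschitz by Lemma \ref{snow}. The difference $u-e^{i\tau}/m$ has bounded gradient off this cone and tends to zero on it. So $u$ is locally Lipschitz away from $0$. The set $\{\rho<\varepsilon\}$ has local volume $O(\varepsilon^{n-1-D})=o(\varepsilon)$, so a cut-off in $\rho$ extends the equation across the cone. Since $p<n$, a cut-off at the origin shows that $u\in W^{1,p}_{loc}$ and that the equation holds there too.

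On an open set of full measure, $u$ is a smooth submersion and $A$ is smooth. By Vitali's theorem, cover almost all of this set by disjoint balls $B_j$ as in Lemma \ref{iso}. Take them so small that $\operatorname{osc}_{B_j}u\le\frac1{12}$ and $\operatorname{diam}B_j\le\dist(B_j,0)$. Replace $u$ by $u\circ\psi_j$ in each $B_j$. Choosing $\varphi=u$ in \eqref{isoeq} shows that the energy of each ball is preserved. So the new map lies in $W^{1,p}_{loc}$.

By \eqref{isoeq}, the new map solves \eqref{sys} with a scalar coefficient. Its datum is obtained from $\mu$ by moving mass within each $B_j$ by $\psi_j^{-1}$. This datum is zero for Theorem \ref{A}, and it still satisfies \eqref{mass} for Theorem \ref{B}. On the two open cones $\{\pm R\cos\tau>\frac23\}$ we have
\[
\pm u^1\ge\frac1{3m}-\frac1{12}.
\]
For $m=1$ the right side is $\frac14$. For the second weight it is comparable to $\log\log(1/|x|)$. This proves both theorems.
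\end{proof}

The failure of \eqref{wolff} is not confined to a single point.

\begin{cor}
Let $u$ and $\mu$ be as in Theorem \ref{B}, and let $B(0,2R)\subset B$. For every $C$, the inequality \eqref{wolff} fails on a subset of $B(0,R)$ of positive measure.
\end{cor}

\begin{proof}
Let $|x|<r<R/2$. The part $s>r$ of $\Wo^\mu_{1,p}(x,R)$ is at most $C\Wo^\mu_{1,p}(0,2R)$. Since $p>2$, Jensen's inequality and Fubini's theorem bound the mean over $B(0,r)$ of the part $s<r$ by $C(r^{p-n}|\mu|(B(0,2r)))^{1/(p-1)}$. So the right side of \eqref{wolff} has bounded means over $B(0,r)$ as $r\to0$, while the means of $|u|$ tend to infinity.
\end{proof}

\end{document}
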